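\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\Re}{\operatorname{Re}}

\keywords{Model space, inner function, polydisk algebra, Cauchy transform}
\subjclass[2020]{Primary 32A35; Secondary 30J05, 32A40, 46J15, 47A15}

\begin{document}
\title[Model spaces without continuous functions]{Model spaces on the bidisk without continuous functions}
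\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleksandrov's density theorem says that functions continuous up to the boundary are dense in every model space on the unit disk. We show that it fails on the bidisk: there is an inner function whose model space contains no nonzero element of the bidisk algebra, and not even a nonzero bounded function that is uniformly continuous in one of the variables. Density is restored when continuity in that variable is measured in an $H^q$ norm with $q<\infty$. We also prove that the density theorem holds on a product of balls exactly when there is only one factor.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{model space} of an inner function $\phi$ on the polydisk $\D^d$ is
\[K_\phi:=H^2(\D^d)\ominus \phi H^2(\D^d).\]
Its most accessible elements are the reproducing kernels
\[\frac{1-\overline{\phi(w)}\phi(z)}{(1-\bar w_1z_1)\cdots(1-\bar w_dz_d)},\qquad w\in\D^d,\]
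and unless $\phi(w)=0$, these are as irregular at the boundary as $\phi$ itself. Nevertheless, Aleksandrov \cite{A81} proved that when $d=1$, the functions in $K_\phi$ that extend continuously to the closed disk are always dense in $K_\phi$; see \cite[Chapter 8]{CMR} for an exposition. Aleman and Malman \cite{AM17,AM19} extended this theorem to de Branges--Rovnyak and related spaces, and Limani and Malman \cite{LMb} showed that the approximants can be taken to have uniformly convergent Taylor series. Smooth approximants need not exist \cite{DK,LMa}.

Model spaces on balls, polydisks and products of balls have been studied by Aleksandrov and Doubtsov \cite{AD20,AD24,D20}. To our knowledge, it has remained undecided whether the density theorem holds on the polydisk. The one-variable proof depends on Kolmogorov's weak-type inequality for Cauchy transforms, which is false on the two-torus. In this paper, we show that the theorem itself is false there, and we determine how much of it survives.

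\subsection{Notation and Setup}

We write $m$ for normalized Lebesgue measure on a torus of any dimension, and $\langle f,g\rangle=\int f\bar g\,dm$. Functions in Hardy spaces are identified with their boundary values. A function in $H^\infty$ is \emph{inner} if these values are unimodular almost everywhere. The polydisk algebra $A(\D^d)$ consists of the functions that are holomorphic on $\D^d$ and continuous on its closure. Until Section \ref{sec:apps}, the symbols $H^2$, $H^\infty$ and $A$ refer to the bidisk.

For $g\in L^1(\T^2)$, set
\[\|g\|_*:=\sup\{|\langle f,g\rangle| : f\in H^\infty,\ \|f\|_\infty\le1\}.\]
This seminorm satisfies $\|g\|_*\le\|g\|_1$. It vanishes if the Fourier coefficients of $g$ vanish on $\N^2$, where $\N=\{0,1,2,\dots\}$. The following objects are used throughout.

\begin{definition}\label{def:1}
Let $M\geq1$ be an integer.
\begin{itemize}
\item $\I_M:=(z_1z_2)^MH^2$, and $\PP_M$ is the set of polynomials in $\I_M$.
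\item $\E$ is the closure in $H^\infty$ of $\bigcup_{M}(H^\infty\cap\I_M^\perp)$.
\item $\Delta(w):=(1-|w|^2)/|w|$ for $0<|w|<1$.
\item A function $\phi$ is \emph{admissible} if $\phi=e^v$ for a holomorphic polynomial $v$ and $|\phi|<1$ on $\T^2$.
\end{itemize}
\end{definition}

The space $\E$ contains $A$. It also contains every $f\in H^\infty$ for which $z_1\mapsto f(z_1,\cdot)$ is uniformly continuous as a map from $\D$ to $H^\infty(\D)$, because the Fej\'er means of such an $f$ in the first variable converge uniformly. The same is true with the variables interchanged.

\subsection{Overview of Results}

Sections \ref{sec:block} and \ref{sec:main} are devoted to our main result.

\begin{theorem}\label{thm:main}
For each $c\in(0,1)$, there is an inner function $\phi$ on $\D^2$, without zeros and with $\phi(0)=c$, such that $K_\phi\cap\E=\{0\}$. In particular,
\[K_\phi\cap A(\D^2)=\{0\}.\]
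\end{theorem}

By the Hahn--Banach theorem, the last assertion says that $\phi H^2$ is weak-star dense in the dual of $A(\D^2)$. Thus there is an inner function that is weak-star cyclic among the Cauchy transforms of measures on $\T^2$, which cannot happen on $\T$.

The theorem also bears on Clark theory. In \cite[Section 3.1]{D20}, Doubtsov shows that restricting continuous elements of $K_\phi$ to a Clark measure preserves inner products. Theorem \ref{thm:main} shows that this need not determine an operator on all of $K_\phi$. The construction of the Clark isometries through reproducing kernels in \cite[Section 3.2]{D20} is not affected.

The proof starts from a family of functions $u_s$, introduced in Section \ref{sec:block}. We have $\|u_s-1\|_*\le10s$, although $u_s$ stays away from $1$ on a set of measure at least a constant times $s\log(1/s)$. This logarithm is the classical reason why weak-type estimates fail in two parameters; see \cite[Chapter XVII]{Z}. The additional observation here is that $u_s$ omits a ray, so that the inverse of the Koebe function turns it into a zero-free map into the disk. With this choice, the weighted integral that must be controlled becomes the total mass of a Clark measure and is conserved exactly.

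In Section \ref{sec:main}, we repeat this step with parameters satisfying $\sum t_j<\infty$ and $\sum t_j\log(1/t_j)=\infty$. The first condition keeps the cost in $\|\cdot\|_*$ small, and the second forces the limit to be inner. Building inner functions by successive high-frequency corrections goes back to Rudin \cite{R69}, Aleksandrov \cite{A82} and L{\o}w \cite{Low}. Excluding regular functions from a model space by a cyclicity argument is the method of Dyakonov and Khavinson \cite{DK}. The proof of Theorem \ref{thm:main} is completed in Propositions \ref{prop:limit} and \ref{prop:zero}.

Section \ref{sec:apps} locates the boundary between density and its failure. For $d\geq2$ and $2\le q\le\infty$, let $X_q$ be the space of holomorphic functions $f$ on $\D^d$ for which $z_1\mapsto f(z_1,\cdot)$ extends to a norm-continuous map from $\overline{\D}$ to $H^q(\D^{d-1})$.

\begin{theorem}\label{thm:q}
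Let $d\ge2$ and $2\le q\le\infty$.
\begin{itemize}
\item[i.] If $q<\infty$, then $K_\phi\cap X_q$ is dense in $K_\phi$ for every inner function $\phi$ on $\D^d$.
\item[ii.] There is a nonconstant inner function $\phi$ on $\D^d$ with $K_\phi\cap X_\infty=\{0\}$.
\end{itemize}
\end{theorem}

Next, let $\mathcal D=\mathbb B_{n_1}\times\cdots\times\mathbb B_{n_\ell}$ be a product of Euclidean unit balls, which is the setting of \cite{AD24}. Hardy spaces and inner functions on $\mathcal D$ are defined using the product of the corresponding spheres.

\begin{theorem}\label{thm:balls}
If $\ell=1$, then $K_\phi\cap A(\mathcal D)$ is dense in $K_\phi$ for every inner function $\phi$ on $\mathcal D$. If $\ell\geq2$, there is a nonconstant inner function $\phi$ on $\mathcal D$ with $K_\phi\cap A(\mathcal D)=\{0\}$.
\end{theorem}

The positive halves of these two theorems are adaptations of Aleksandrov's original argument, and the new content is in the negative halves. Finally, the examples in Section \ref{sec:examples} show that inner functions for which density fails are dense in the unit ball of $H^\infty$ for locally uniform convergence, while each of them is a uniform limit of inner functions for which density holds.

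\section{The basic perturbation}\label{sec:block}

The Koebe function $k(w)=w/(1-w)^2$ maps $\D$ conformally onto $\C\setminus(-\infty,-\frac14]$, and it maps $\D\setminus(-1,0]$ onto $\C\setminus(-\infty,0]$. For $0<s\le\frac18$ and $\lambda=(\lambda_1,\lambda_2)\in\overline{\D}^2$, define
\[h_s(\lambda_j):=\frac{1+(1-s)\lambda_j}{1-(1-s)\lambda_j},\qquad u_s(\lambda):=1-s+s\,h_s(\lambda_1)h_s(\lambda_2).\]
Since $\Re h_s>0$ on $\overline\D$, the product $h_s(\lambda_1)h_s(\lambda_2)$ omits $(-\infty,0]$, and therefore so does $u_s$. For $0<a<1$, we can then define
\[b_{a,s}:=k^{-1}\big(k(a)\,u_s\big),\]
which takes values in $\D\setminus(-1,0]$. We have $u_s(0)=1$ and $b_{a,s}(0)=a$. Hence the principal logarithms $\log u_s$ and $\log(b_{a,s}/a)$ belong to $A$, vanish at the origin, and are jointly continuous in $(a,s,\lambda)$.

\begin{proposition}\label{prop:block}
Let $0<s\le\frac18$ and $0<a<1$.
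\begin{itemize}
\item[i.] We can write $u_s-1=s\nu_s+e_s$, where $\nu_s$ and $e_s$ are jointly continuous in $(s,\lambda)$, $\|\nu_s\|_{L^1(\T^2)}\le10$, and the Fourier coefficients of $e_s$ vanish on $\N^2$.
\item[ii.] $\displaystyle\int_{\T^2}|u_s|\,\Delta(b_{a,s})\,dm=\Delta(a)$.
\item[iii.] $\|b_{a,s}\|_2^2\geq a^2$. Moreover, for each $\delta\in(0,\frac12)$ there is a constant $c_\delta>0$, independent of $a$ and $s$, such that
\[\|b_{a,s}\|_2^2\geq a^2+c_\delta\, s\log(1/s)\qquad\text{whenever }\delta\le a\le1-\delta.\]
\end{itemize}
\end{proposition}

\begin{proof}
For (i), put
\[\nu_s(\lambda):=\big(2\Re h_s(\lambda_1)-1\big)\big(2\Re h_s(\lambda_2)-1\big)-1,\qquad e_s:=u_s-1-s\nu_s.\]
As $\Re h_s$ is positive with mean $1$, we have $\|2\Re h_s-1\|_1\le3$, and so $\|\nu_s\|_1\le10$. On $\T$,
\[2\Re h_s-1=h_s+\overline{(h_s-1)},\]
and the last term has only strictly negative frequencies. Thus $\nu_s$ and $h_s(\lambda_1)h_s(\lambda_2)-1$ have the same Fourier coefficients on $\N^2$, which is the claim about $e_s$.

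For (ii), write $b=b_{a,s}$. Since $u_s=k(b)/k(a)$,
\[|u_s|\,\Delta(b)=\frac1{k(a)}\,\frac{1-|b|^2}{|1-b|^2}=\frac1{k(a)}\,\Re\frac{1+b}{1-b}.\]
The last factor is the density of the Clark measure of $b$ at the point $1$. It is pluriharmonic and continuous on $\overline\D^2$, so its mean is $(1+a)/(1-a)$. Dividing by $k(a)$ gives $(1-a^2)/a$.

For (iii), note that $\|b\|_2^2=a^2+\|b-a\|_2^2$. Let
\[E:=\{(e^{ix_1},e^{ix_2}) : s\le x_1\le1,\ s\le x_2\le s/x_1\}.\]
Since $\log(1/s)>2$,
\[4\pi^2m(E)=s\log(1/s)-s(1-s)\geq\tfrac12s\log(1/s).\]
For $s\le x\le1$, we have $|1+(1-s)e^{ix}|\geq1$ and $|1-(1-s)e^{ix}|\le s+x\le2x$. Consequently, on $E$,
\[|u_s-1|\geq\frac{s}{4x_1x_2}-s\geq\frac18,\qquad\text{and so}\qquad|k(b)-k(a)|\geq\frac{k(a)}8\geq\frac\delta8.\]
Because $k$ is uniformly continuous on compact subsets of $\D$, this forces $|b-a|\geq\kappa$ on $E$, for some $\kappa>0$ depending only on $\delta$. We can take $c_\delta=\kappa^2/(8\pi^2)$.
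\end{proof}

\begin{remark}
The one-variable function $1-s+sh_s$ satisfies the analogues of (i) and (ii), but it gives (iii) only without the logarithm. This is the point at which the construction requires two variables.
\end{remark}

\section{Construction of the inner function}\label{sec:main}

\subsection{Substitution Preliminaries}

We want to apply Proposition \ref{prop:block} with parameters $a$ and $s$ that vary over $\T^2$. Holomorphy is recovered by replacing $\lambda$ with monomials of high degree. For $\Psi\in C(\T^2\times\overline\D^2)$ and $N\geq1$, set
\[\Psi^{[N]}(\zeta):=\Psi(\zeta,\Theta_N(\zeta)),\qquad\Theta_N(\zeta):=\big(\zeta_1^{N^2}\zeta_2^N,\ \zeta_1^N\zeta_2^{N^2}\big).\]

\begin{lemma}\label{lem:sub}
Let $\Psi\in C(\T^2\times\overline\D^2)$. The following hold as $N\to\infty$.
\begin{itemize}
\item[i.] $\int\Psi^{[N]}\,dm\to\int_{\T^2}\int_{\T^2}\Psi(\zeta,\lambda)\,dm(\lambda)\,dm(\zeta)$.
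\item[ii.] If each $\Psi(\zeta,\cdot)$ belongs to $A$ and vanishes at the origin, then for every $M$, the uniform distance from $\Psi^{[N]}$ to $\PP_M$ tends to $0$.
\item[iii.] If the Fourier coefficients of each $\Psi(\zeta,\cdot)$ vanish on $\N^2$, then $\|\Psi^{[N]}\|_*\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Fej\'er's theorem on $\T^4$, it suffices to treat $\Psi=\zeta^\alpha\lambda^\beta$. Here $\beta\in\N^2\setminus\{0\}$ in case (ii), and $\beta\notin\N^2$ in case (iii). Then $\Psi^{[N]}=\zeta^\gamma$, where
\[\gamma=\alpha+(N^2\beta_1+N\beta_2,\ N\beta_1+N^2\beta_2).\]
If $\beta_j\ne0$, then for large $N$ the entry $\gamma_j$ is nonzero and has the sign of $\beta_j$. This gives (i) and (iii). If $\beta\in\N^2\setminus\{0\}$, then $\gamma_j\geq N+\alpha_j$ for both $j$, which gives (ii).
\end{proof}

The next lemma carries out one step of the construction.

\begin{lemma}\label{lem:step}
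Let $\phi$ be admissible, let $U\in C(\T^2)$, and let $\G\subset C(\T^2)$ be finite. Fix $M\geq1$, $0<t\le\frac18$ and $\eta>0$, and put
\[a(\zeta):=|\phi(\zeta)|,\qquad s(\zeta):=\frac{t}{1+|U(\zeta)|}.\]
Then there are $v,w\in\PP_M$ such that $\phi':=\phi e^v$ is admissible and, with $U':=Ue^w$, for all $g\in\G$,
\begin{align}
\|g(U'-U)\|_*&\le10t\|g\|_\infty+\eta,\label{eqn:s1}\\
\int|gU'|\,\Delta(\phi')\,dm&\le\int|gU|\,\Delta(\phi)\,dm+\eta,\label{eqn:s2}\\
\|\phi'\|_2^2&\geq\int\|b_{a(\zeta),s(\zeta)}\|_2^2\,dm(\zeta)-\eta.\label{eqn:s3}
\end{align}
\end{lemma}

\begin{proof}
Write $b(\zeta,\lambda)=b_{a(\zeta),s(\zeta)}(\lambda)$ and $u(\zeta,\lambda)=u_{s(\zeta)}(\lambda)$, and define $\nu$ and $e$ from $\nu_s$ and $e_s$ in the same way. These functions are continuous on $\T^2\times\overline\D^2$. By compactness, $|b|$ is bounded away from $0$ and from $1$.

Apply Lemma \ref{lem:sub}(ii) to $\log(b/a)$ and to $\log u$. We obtain $v_N,w_N\in\PP_M$ such that
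\[|\phi e^{v_N}|-|b|^{[N]}\to0\quad\text{and}\quad e^{w_N}-u^{[N]}\to0\quad\text{uniformly on }\T^2.\]
In particular, $\phi e^{v_N}$ is admissible for large $N$. By Lemma \ref{lem:sub}(i) and Proposition \ref{prop:block}(ii),
\[\int|gUe^{w_N}|\,\Delta(\phi e^{v_N})\,dm\to\iint|gU|\,|u|\,\Delta(b)\,dm\,dm=\int|gU|\,\Delta(\phi)\,dm.\]
In the same way, $\|\phi e^{v_N}\|_2^2\to\iint|b|^2\,dm\,dm$. Finally, up to an error tending uniformly to $0$, the function $gU(e^{w_N}-1)$ equals
\[(gUs\nu)^{[N]}+(gUe)^{[N]}.\]
The second term tends to $0$ in $\|\cdot\|_*$ by Lemma \ref{lem:sub}(iii). The $L^1$ norm of the first term tends to $\iint|gUs\nu|\,dm\,dm$, which is at most $10t\|g\|_\infty$ because $|U|s\le t$. So we can take $v=v_N$ and $w=w_N$ with $N$ large.
\end{proof}

\subsection{Nearly Inner Functions}

Repeating Lemma \ref{lem:step} makes $\phi$ nearly inner at an arbitrarily small cost.

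\begin{proposition}\label{prop:stage}
Let $\phi$ be admissible, let $\G\subset C(\T^2)$ be finite, and fix $M\geq1$ and $0<\epsilon<1$. Then there are $v,w\in\PP_M$ such that $\psi:=\phi e^v$ is admissible and, with $U:=e^w$, for all $g\in\G$,
\begin{itemize}
\item[i.] $\|g(U-1)\|_*\le\epsilon$;
\item[ii.] $\int|gU|\,\Delta(\psi)\,dm\le\int|g|\,\Delta(\phi)\,dm+\epsilon$;
\item[iii.] $\|\psi\|_2^2\geq1-\epsilon$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $1\in\G$. Choose $t_j\in(0,\frac18]$, $j\geq0$, such that
\[10\max_{g\in\G}\|g\|_\infty\sum_jt_j\le\frac\epsilon2\qquad\text{and}\qquad\sum_jt_j\log(1/t_j)=\infty.\]
A sufficiently remote tail of the sequence $1/(j\log^2j)$ has these properties. Let $\eta_j=2^{-j-2}\epsilon$. Starting from $(\psi_0,U_0)=(\phi,1)$, obtain $(\psi_{j+1},U_{j+1})$ from $(\psi_j,U_j)$ by Lemma \ref{lem:step} with $t=t_j$ and $\eta=\eta_j$. Summing \eqref{eqn:s1} and \eqref{eqn:s2} shows that every pair $(\psi_j,U_j)$ satisfies (i) and (ii). It remains to find one $j$ for which (iii) holds.

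Set $\rho=-\log|\phi(0)|$ and $\Gamma=1+\int\Delta(\phi)\,dm$. Choose $\delta\in(0,\epsilon/5)$ with $\rho/\log(1/\delta)<\epsilon/5$, and then $L>0$ with $\Gamma/(L\delta)<\epsilon/5$. The function $-\log|\psi_j|$ is positive on $\T^2$ and has mean $-\log|\psi_j(0)|=\rho$. Therefore
\begin{equation}\label{eqn:bad1}
m\{|\psi_j|<\delta\}<\epsilon/5.
\end{equation}
By (ii) with $g=1$, we have $\int|U_j|\Delta(\psi_j)\,dm\le\Gamma$. Since $\Delta(\psi_j)\geq1-|\psi_j|$, it follows that
\begin{equation}\label{eqn:bad2}
m\{|\psi_j|\le1-\delta,\ |U_j|>L\}<\epsilon/5.
\end{equation}
Now consider the remaining set
\[S_j:=\{\delta\le|\psi_j|\le1-\delta,\ |U_j|\le L\}.\]
On $S_j$, the parameter $s$ used at step $j$ lies between $t_j/(1+L)$ and $t_j$. Hence \eqref{eqn:s3} and Proposition \ref{prop:block}(iii) give
\[\|\psi_{j+1}\|_2^2\geq\|\psi_j\|_2^2+\frac{c_\delta}{1+L}\,t_j\log(1/t_j)\,m(S_j)-\eta_j.\]
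As $\|\psi_j\|_2\le1$ for all $j$, the series $\sum_jt_j\log(1/t_j)\,m(S_j)$ converges. So $m(S_j)<\epsilon/5$ for some $j$. For this $j$, \eqref{eqn:bad1} and \eqref{eqn:bad2} show that $m\{|\psi_j|\le1-\delta\}<3\epsilon/5$. Thus
\[\|\psi_j\|_2^2\geq(1-\delta)^2(1-3\epsilon/5)\geq1-\epsilon.\qedhere\]
\end{proof}

\subsection{Passage to the Limit}

We now construct the inner function, together with a family of its multiples.

\begin{proposition}\label{prop:limit}
Let $0<c<1$. There are a zero-free inner function $\phi$ with $\phi(0)=c$ and constants $C_i<\infty$, $i\geq0$, with the following property. For every $i\geq0$ and $M\geq1$, there is a $G\in A$ such that
\begin{equation}\label{eqn:cert}
\phi G=1+V+R,\qquad\|V\|_*\le2^{-i},\qquad R\in\I_M,\qquad\|R\|_*\le C_i.
\end{equation}
\end{proposition}

The essential point is that $C_i$ does not depend on $M$.

\begin{proof}
We choose admissible functions $\phi_n$, functions $U_n\in A$, and integers $1\le M_0<M_1<\cdots$ by induction, starting with $\phi_0\equiv c$. Suppose that $\phi_0,\dots,\phi_n$ and $U_1,\dots,U_n$ have been chosen. For $0\le i\le n$, put
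\[F_{i,n}:=U_{i+1}\cdots U_n,\qquad G_{i,n}:=F_{i,n}/\phi_n,\]
where $F_{n,n}=1$. These functions belong to $A$. Choose $M_n$ so large that
\begin{itemize}
\item the conclusion of Lemma \ref{lem:tail} below holds with $M=M_n$ for each of the pairs $(\psi,G)=(\phi_n,G_{i,n})$, $0\le i\le n$;
\item the orthogonal projection of $\phi_n$ onto $\I_{M_n}$ has norm at most $2^{-n}$.
\end{itemize}
Apply Proposition \ref{prop:stage} to $\phi_n$ with $\G=\{F_{0,n},\dots,F_{n,n}\}$, $M=M_n$ and $\epsilon=2^{-n-1}$. Call the resulting functions $\phi_{n+1}$ and $U_{n+1}$. Summing parts (i) and (ii) of that proposition gives, for $n\geq i$,
\begin{equation}\label{eqn:sums}
\|F_{i,n}-1\|_*\le2^{-i},\qquad\int|F_{i,n}|\,\Delta(\phi_n)\,dm\le\int\Delta(\phi_i)\,dm+1.
\end{equation}

By construction, $\phi_j-\phi_n\in\I_{M_n}$ for $j\geq n$. Thus each Taylor coefficient of $\phi_n$ is eventually constant. Since $\|\phi_n\|_\infty\le1$, the sequence converges locally uniformly to a function $\phi$ with
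\[\|\phi\|_\infty\le1,\qquad\phi(0)=c,\qquad\phi-\phi_n\in\I_{M_n}.\]
By Hurwitz's theorem, $\phi$ has no zeros. The functions $\phi$ and $\phi_n$ have the same projection onto $\I_{M_n}^\perp$, so for $n\geq1$,
\[\|\phi\|_2^2\geq\|\phi_n\|_2^2-4^{-n}\geq1-2^{-n}-4^{-n}.\]
Hence $\|\phi\|_2=1$, and $\phi$ is inner.

Given $i$ and $M$, choose $n\geq i$ with $M_n\geq M$, and set
\[G=G_{i,n},\qquad V=F_{i,n}-1,\qquad R=G_{i,n}(\phi-\phi_n).\]
Then $\phi G=1+V+R$ and $R\in\I_M$. The first part of \eqref{eqn:sums} is the required bound for $V$. Since $|G_{i,n}|(1-|\phi_n|)\le|F_{i,n}|\Delta(\phi_n)$, Lemma \ref{lem:tail} and the second part of \eqref{eqn:sums} give
\[\|R\|_*\le C_i:=4\int\Delta(\phi_i)\,dm+10.\qedhere\]
\end{proof}

We still have to prove the lemma that was used to estimate $R$.

\begin{lemma}\label{lem:tail}
Let $\psi$ be admissible and let $G\in C(\T^2)$. Then for all sufficiently large $M$, every $\phi\in H^\infty$ with $\|\phi\|_\infty\le1$ and $\phi-\psi\in\I_M$ satisfies
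\[\|G(\phi-\psi)\|_*\le4\int|G|\,(1-|\psi|)\,dm+6.\]
\end{lemma}

\begin{proof}
Let $\omega=\psi/|\psi|$. Choose trigonometric polynomials $\tau_1,\tau_2$ with
\[\|G\omega^2-\tau_1\|_\infty\le1,\qquad\big\||G|\bar\omega-\tau_2\big\|_\infty\le1,\]
and let $M$ exceed their degrees. Put $D=\phi-\psi$, so that $\|D\|_\infty\le2$. Since $D\in\I_M$,
\begin{equation}\label{eqn:orth}
\tau_1\bar D\perp H^2\qquad\text{and}\qquad\int\tau_2D\,dm=0.
\end{equation}
With $x=\Re(\bar\omega D)$, we have the identity
\[GD=2G\omega x-G\omega^2\bar D.\]
By \eqref{eqn:orth}, $\|G\omega^2\bar D\|_*\le2$ and $\big|\int|G|x\,dm\big|\le2$. Moreover,
\[x=\Re(\bar\omega\phi)-|\psi|\le1-|\psi|,\]
and so $|x|=2\max(x,0)-x\le2(1-|\psi|)-x$. It follows that
\[\|2G\omega x\|_1\le4\int|G|\,(1-|\psi|)\,dm+4.\]
Adding the estimates for the two terms proves the lemma.
\end{proof}

The following proposition finishes the proof of Theorem \ref{thm:main}.

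\begin{proposition}\label{prop:zero}
The function $\phi$ from Proposition \ref{prop:limit} satisfies $K_\phi\cap\E=\{0\}$.
\end{proposition}

\begin{proof}
Let $f\in K_\phi\cap\E$, and fix $i\geq0$. Take any $M$ and any $f'\in H^\infty\cap\I_M^\perp$, and let $G,V,R$ be as in \eqref{eqn:cert}. Since $\langle f,\phi G\rangle=0$ and $\langle f',R\rangle=0$,
\[f(0)=\langle f,1\rangle=-\langle f,V\rangle-\langle f-f',R\rangle.\]
Therefore
\[|f(0)|\le2^{-i}\|f\|_\infty+C_i\|f-f'\|_\infty.\]
By the definition of $\E$, we can make $\|f-f'\|_\infty$ arbitrarily small while $i$ stays fixed. Letting $i\to\infty$ afterwards, we obtain $f(0)=0$.

Let $T_j$ be the adjoint of multiplication by $z_j$ on $H^2$. This backward shift is bounded on $H^\infty$, and it leaves $K_\phi$ and each $\I_M^\perp$ invariant. So it leaves $K_\phi\cap\E$ invariant. By what we have just proved,
\[\langle f,z^\alpha\rangle=(T^\alpha f)(0)=0\qquad\text{for all }\alpha\in\N^2,\]
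and hence $f=0$.
\end{proof}

\section{Applications}\label{sec:apps}

Both positive results rest on the following form of Aleksandrov's duality argument \cite{A81}; compare \cite{LMb}. Let $\mathcal D$ be a polydisk or a ball, and let $C_z$ be the reproducing kernel of $H^2(\mathcal D)$ at $z$. We use two standard facts, which follow from their one-variable versions by integrating over the slices $\lambda\mapsto G(\lambda\zeta)$. The quasi-norm of $G\in H^{1/2}(\mathcal D)$ equals that of its boundary function, and $G\in H^2(\mathcal D)$ if this boundary function is in $L^2$.

\begin{lemma}\label{lem:dual}
Let $X$ be a separable Banach space that is continuously contained in $H^2(\mathcal D)$ and contains every $C_z$. Suppose that for each $\Lambda\in X^*$, the function $\Lambda^\sharp(z):=\overline{\Lambda(C_z)}$ belongs to $H^{1/2}(\mathcal D)$, with $\|\Lambda^\sharp\|_{1/2}\le C\|\Lambda\|$. Then $K_\phi\cap X$ is dense in $K_\phi$ for every inner function $\phi$ on $\mathcal D$.
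\end{lemma}

\begin{proof}
Let $Y=\{\Lambda\in X^*:\Lambda^\sharp\in\phi H^{1/2}\}$. Suppose that a bounded sequence $\Lambda_n\in Y$ converges weak-star to $\Lambda$, and write $\Lambda_n^\sharp=\phi G_n$. The quasi-norms $\|G_n\|_{1/2}=\|\Lambda_n^\sharp\|_{1/2}$ are bounded. So a subsequence of $(G_n)$ converges locally uniformly to some $G\in H^{1/2}$, and $\Lambda^\sharp=\phi G$. By the Krein--\v Smulian theorem, $Y$ is weak-star closed.

For $g\in H^2$, the functional $\Lambda_g=\langle\cdot,g\rangle$ satisfies $\Lambda_g^\sharp=g$. Thus $Y$ contains the subspace $\{\Lambda_h:h\in\phi H^2\}$, whose pre-annihilator is $K_\phi\cap X$. If $g\in K_\phi$ is orthogonal to $K_\phi\cap X$, then $\Lambda_g$ lies in the weak-star closure of this subspace, and hence in $Y$. So $g=\phi G$ with $G\in H^{1/2}$ and $|G|=|g|\in L^2$ on the boundary. Then $G\in H^2$, and $g\in K_\phi\cap\phi H^2=\{0\}$.
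\end{proof}

\subsection{Continuity in One Variable}

\begin{proof}[Proof of Theorem \ref{thm:q}]
For (i), view $X_q$ as a closed subspace of the separable space $Z=C(\T;L^q(\T^{d-1}))$. Extend $\Lambda\in X_q^*$ to $Z$ without changing its norm. Let $P_z$ be the Poisson kernel of $\D^d$, and for $0<r<1$ set
\[g_r(\zeta):=\overline{\Lambda(P_{r\zeta})},\qquad\zeta\in\T^d.\]
For $f\in C(\T^d)$, we have $\langle f,g_r\rangle=\Lambda(f_r)$, where $f_r$ is the Poisson integral of $f$ at radius $r$. Since $\|f_r\|_Z\le\|f\|_Z$, duality gives
\[\int_\T\|g_r(\zeta_1,\cdot)\|_{q'}\,dm(\zeta_1)\le\|\Lambda\|,\qquad\frac1q+\frac1{q'}=1.\]
Taking $f=C_z$ shows that the Riesz projection of $g_r$ is $\Lambda^\sharp(rz)$.

As $1<q'<\infty$, the Riesz projection in the last $d-1$ variables is bounded on $L^{q'}$. The Riesz projection in the first variable is bounded from $L^1(\T;L^{q'})$ to $L^{1,\infty}(\T;L^{q'})$, by the vector-valued weak-type inequality of \cite{BCP}. Hence, uniformly in $r$,
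\[\int_{\T^d}|\Lambda^\sharp(r\zeta)|^{1/2}\,dm\le\int_\T\|\Lambda^\sharp(r\zeta_1,r\,\cdot\,)\|_{q'}^{1/2}\,dm(\zeta_1)\le C_{q,d}\|\Lambda\|^{1/2},\]
and Lemma \ref{lem:dual} applies.

For (ii), regard the function $\phi$ from Theorem \ref{thm:main} as a function on $\D^d$, and let $f\in K_\phi\cap X_\infty$. Fix $y\in\D^{d-2}$. Testing $f$ against $\phi\,h\otimes C_y$ with $h\in H^2(\D^2)$ shows that $f(\cdot,\cdot,y)$ lies in the model space of $\phi$ on the bidisk. It also lies in $\E$, so it vanishes.
\end{proof}

\subsection{Products of Balls}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
If $\ell=1$, take $X=A(\mathcal D)$ in Lemma \ref{lem:dual}. Each $\Lambda^\sharp$ is the Cauchy integral of a measure of norm $\|\Lambda\|$ on the sphere, and the Cauchy integral is bounded from measures to $H^{1/2}$ by \cite[Theorem 6.2.3]{R80}.

For $\ell\geq2$, fixing the extra variables as in the preceding proof reduces us to the case $\mathcal D=\mathbb B'\times\mathbb B''$. Write points of $\mathcal D$ as $(z',z'')$, and let $\mathcal S$ be the product of the two spheres, with normalized measure. Let $\PP_M$ be the span of the monomials of degree at least $M$ in $z'$ and at least $M$ in $z''$. Let $\I_M$ be its closure in $H^2(\mathcal D)$. Define $\|\cdot\|_*$, $\E$ and admissibility as before, with $\mathcal S$ in place of $\T^2$. Polynomials in the coordinates and their conjugates replace trigonometric polynomials. Again $A(\mathcal D)\subset\E$.

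The subspaces $\I_M$ are invariant under multiplication by $H^\infty(\mathcal D)$, and they decrease to $\{0\}$. The relations \eqref{eqn:orth} follow by averaging over the rotations $z'\mapsto e^{it}z'$. Besides these facts and the maximum principle and mean value property, Section \ref{sec:main} uses only two properties of the bidisk. These are the boundedness of the backward shifts on $H^\infty$, and Lemma \ref{lem:sub}. The first is supplied by Lemma \ref{lem:hankel} below, applied in one factor with the other variable fixed. The second is replaced by Lemma \ref{lem:subball}. With these substitutions, the proofs in Section \ref{sec:main} apply word for word and yield a nonconstant inner function with $K_\phi\cap\E=\{0\}$.
\end{proof}

The first of the two lemmas is well known; see \cite[Section 6.5]{R80}. We include the short argument.

\begin{lemma}\label{lem:hankel}
Let $\tau$ be a polynomial in $z$ and $\bar z$, and let $T_\tau$ be the Toeplitz operator with symbol $\tau$ on $H^2(\mathbb B_n)$. Then $T_\tau$ is bounded on $H^\infty(\mathbb B_n)$. If $f_N$ are polynomials with $\|f_N\|_\infty\le1$ that vanish to order at least $N$ at the origin, then $\|\tau f_N-T_\tau f_N\|_\infty\to0$.
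\end{lemma}

\begin{proof}
With $\sigma$ denoting normalized measure on the sphere,
\[\tau(z)f(z)-T_\tau f(z)=\int\frac{\tau(z)-\tau(\zeta)}{(1-\langle z,\zeta\rangle)^n}\,f(\zeta)\,d\sigma(\zeta),\qquad z\in\mathbb B_n.\]
Since $|z-\zeta|^2\le2|1-\langle z,\zeta\rangle|$, the kernel is $O(|1-\langle z,\zeta\rangle|^{1/2-n})$. So the kernels, indexed by $z$, are bounded in $L^p(\sigma)$ for some $p>1$. This proves the first claim. By Vitali's theorem, they also form a relatively compact subset of $L^1(\sigma)$. The second claim follows, because $f_N\to0$ weak-star in $L^\infty(\sigma)$.
\end{proof}

Every ball carries an inner function $I$ with $I(0)=0$, by \cite{A82,Low}. Taking a Fej\'er mean of the homogeneous expansion of $I^N$, we get a polynomial $\theta_N$ that vanishes to order at least $N$ at the origin and satisfies
\[\|\theta_N\|_\infty\le1,\qquad\int(1-|\theta_N|^2)\,d\sigma\le N^{-2}.\]
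Let $\theta'=\theta'_N$ and $\theta''=\theta''_N$ be such polynomials on $\mathbb B'$ and $\mathbb B''$.

\begin{lemma}\label{lem:subball}
Lemma \ref{lem:sub} holds for $\Psi\in C(\mathcal S\times\overline\D^2)$, with $\zeta$ ranging over $\mathcal S$ and
\[\Theta_N:=\big((\theta')^N\theta'',\ \theta'(\theta'')^N\big).\]
\end{lemma}

\begin{proof}
For $\beta\in\mathbb Z^2$, put $p=N\beta_1+\beta_2$ and $r=\beta_1+N\beta_2$.

In case (ii), $\Psi$ is a uniform limit on $\mathcal S\times\overline\D^2$ of finite sums of terms $\tau'(z')\tau''(z'')\lambda^\beta$. Here $\beta\in\N^2\setminus\{0\}$, and $\tau',\tau''$ are polynomials in the coordinates and their conjugates. After substitution, such a term becomes $\tau'(\theta')^p\cdot\tau''(\theta'')^r$ with $p,r\geq1$. By Lemma \ref{lem:hankel}, this is uniformly within $o(1)$ of
\[T_{\tau'}\big((\theta')^p\big)\cdot T_{\tau''}\big((\theta'')^r\big).\]
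The two factors are polynomials that vanish to orders at least $N-\deg\tau'$ and $N-\deg\tau''$. So their product is in $\PP_M$ for large $N$.

For (i) and (iii), note that $\int(1-|\theta_N|^{2N})\,d\sigma\le1/N$. Hence the moduli of both coordinates of $\Theta_N$ tend to $1$ in measure. By uniform continuity,
\[\limsup_{N\to\infty}\|\Psi^{[N]}\|_1\le\max_{\mathcal S\times\T^2}|\Psi|\qquad\text{for every }\Psi\in C(\mathcal S\times\overline\D^2).\]
It therefore suffices to treat $\Psi=\tau\,\lambda_1^{(\beta_1)}\lambda_2^{(\beta_2)}$, with $\beta\notin\N^2$ in case (iii). Here $\tau$ is a polynomial in the coordinates and their conjugates, and $x^{(j)}$ means $x^j$ for $j\geq0$ and $\bar x^{|j|}$ for $j<0$. Then $\Psi^{[N]}$ is within $o(1)$ in $L^1$ of
\[\tau\,(\theta')^{(p)}(\theta'')^{(r)}.\]
If $\beta_1\neq0$ and $N$ is large, then $p$ is nonzero and has the sign of $\beta_1$. Averaging over $z'\mapsto e^{it}z'$ shows that the displayed function has integral $0$, and that it is orthogonal to $H^2(\mathcal D)$ if $\beta_1<0$. The case $\beta_2\ne0$ is symmetric, and the case $\beta=0$ is trivial.
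\end{proof}

\section{Examples}\label{sec:examples}

We close with three examples on the bidisk. The first shows that the failure of density is unstable under uniform perturbations.

\begin{example}\label{ex:good}
Let $\psi$ be an inner function for which $\lambda\mapsto\psi(\lambda\zeta)$ is a Blaschke product for almost every $\zeta\in\T^2$. This class includes all rational inner functions. We claim that $K_\psi\cap A$ is dense in $K_\psi$.

Suppose that $g\in K_\psi$ is orthogonal to $K_\psi\cap A$, and fix $y\in\D^2$. Consider the finite linear combinations of derivatives at $y$ that annihilate the ideal generated by $\psi$ in the ring of holomorphic germs at $y$. Each of these functionals is represented by an element of $K_\psi\cap A$, so it annihilates $g$. By Krull's intersection theorem, the germ of $g$ lies in that ideal. Thus $g/\psi$ is holomorphic on $\D^2$. Division by a Blaschke product preserves the $H^2$ norm on almost every slice, so $g/\psi\in H^2$ and $g=0$.

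Now let $\phi$ be any nonconstant inner function. By Frostman's theorem on each slice and Fubini's theorem, the claim applies to $(\phi-a)/(1-\bar a\phi)$ for almost every $a\in\D$. In particular, the function in Theorem \ref{thm:main} is a uniform limit of inner functions for which density holds. \hfill$\blacklozenge$
\end{example}

The absence of zeros is not by itself an obstruction.

\begin{example}
Let $\theta$ be a singular inner function of one variable, and let $\psi(z)=\theta(z_1z_2)$. Grouping monomials by the difference of their exponents shows that $K_\psi$ is the closed span of the functions $z_j^nf(z_1z_2)$, where $j\in\{1,2\}$, $n\geq0$ and $f\in K_\theta$. By Aleksandrov's theorem, $K_\psi\cap A$ is dense in $K_\psi$. \hfill$\blacklozenge$
\end{example}

On the other hand, no information about an inner function on a compact subset of $\D^2$ can guarantee density.

\begin{example}
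Let $\psi$ be an inner function that is holomorphic near $\overline\D^2$, and let $\phi$ be as in Theorem \ref{thm:main}. The operator $T^\alpha$ has norm at most $(1+\alpha_1)(1+\alpha_2)$ on $A$, and the Taylor coefficients of $\psi$ decay exponentially. So the adjoint $T_{\bar\psi}$ of multiplication by $\psi$ maps $A$ into $A$. If $f\in K_{\psi\phi}\cap A$, then $T_{\bar\psi}f\in K_\phi\cap A=\{0\}$, which means that $f\in K_\psi$. Together with Example \ref{ex:good}, this gives
\[\overline{K_{\psi\phi}\cap A}=K_\psi\subsetneq K_{\psi\phi}.\]
Every function in the closed unit ball of $H^\infty$ is a locally uniform limit of such functions $\psi$, by \cite[Theorems 5.2.5 and 5.5.1]{R69}. Also, $\phi\to1$ locally uniformly as $c=\phi(0)\to1$. Hence every function in that ball is a locally uniform limit of inner functions for which the density theorem fails. \hfill$\blacklozenge$
\end{example}

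\begin{thebibliography}{99}

\bibitem{A81} A.~B. Aleksandrov, \emph{Invariant subspaces of shift operators. An axiomatic approach}, Zap. Nauchn. Sem. LOMI \textbf{113} (1981), 7--26.

\bibitem{A82} A.~B. Aleksandrov, \emph{The existence of inner functions in the ball}, Mat. Sb. \textbf{118(160)} (1982), 147--163.

\bibitem{AD20} A.~B. Aleksandrov and E. Doubtsov, \emph{Clark measures on the complex sphere}, J. Funct. Anal. \textbf{278} (2020), 108314.

\bibitem{AD24} A.~B. Aleksandrov and E. Doubtsov, \emph{Dominant sets for model spaces in several variables}, Mat. Zametki \textbf{115} (2024), 162--169.

\bibitem{AM17} A. Aleman and B. Malman, \emph{Density of disk algebra functions in de Branges--Rovnyak spaces}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 871--875.

\bibitem{AM19} A. Aleman and B. Malman, \emph{Hilbert spaces of analytic functions with a contractive backward shift}, J. Funct. Anal. \textbf{277} (2019), 157--199.

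\bibitem{BCP} A. Benedek, A.~P. Calder\'on and R. Panzone, \emph{Convolution operators on Banach space valued functions}, Proc. Nat. Acad. Sci. U.S.A. \textbf{48} (1962), 356--365.

\bibitem{CMR} J.~A. Cima, A.~L. Matheson and W.~T. Ross, \emph{The Cauchy Transform}, Amer. Math. Soc., 2006.

\bibitem{D20} E. Doubtsov, \emph{Clark measures on the torus}, arXiv:1909.01944.

\bibitem{DK} K. Dyakonov and D. Khavinson, \emph{Smooth functions in star-invariant subspaces}, Contemp. Math. \textbf{393} (2006), 59--66.

\bibitem{LMa} A. Limani and B. Malman, \emph{On model spaces and density of functions smooth on the boundary}, arXiv:2101.01746.

\bibitem{LMb} A. Limani and B. Malman, \emph{An abstract approach to approximations in spaces of pseudocontinuable functions}, arXiv:2106.09828.

\bibitem{Low} E. L{\o}w, \emph{A construction of inner functions on the unit ball in $\C^p$}, Invent. Math. \textbf{67} (1982), 223--229.

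\bibitem{R69} W. Rudin, \emph{Function Theory in Polydiscs}, Benjamin, 1969.

\bibitem{R80} W. Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\bibitem{Z} A. Zygmund, \emph{Trigonometric Series}, Vol.~II, 2nd ed., Cambridge Univ. Press, 1959.

\end{thebibliography}

\end{document}
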